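\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fI}{\mathscr{I}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\dset}{\mathfrak{D}}
\newcommand{\dplus}{\mathfrak{D}_{+}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{Equivalence of the quantum log-Sobolev inequalities and exponential decay of sandwiched R\'enyi divergences for general Lindblad equations}
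\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the modified log-Sobolev inequality implies the $L_2$ log-Sobolev inequality, up to one logarithmic factor, for every finite dimensional Lindblad equation with a full-rank stationary state. The factor is $\log(e+\sN/K)$, where $K$ is the modified log-Sobolev constant and $\sN$ measures the total size of the jump operators. No detailed balance is assumed, neither the dimension nor the Hamiltonian appears in the bound, and the factor is optimal. Exponential decay of the relative entropy therefore implies hypercontractivity, exponential decay of the sandwiched R\'enyi divergence of every order $\alpha>1$, and mixing in relative error. For standard many-body generators the loss is logarithmic in the number of qubits, where it was previously linear. We also obtain a converse, in the primitive case, to the theorem of Gao, Junge, LaRacuente and Li that bounds the complete modified log-Sobolev constant by a mixing time.
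\end{abstract}

\section{Introduction and main result}

Entropy production is a basic tool for quantifying the relaxation of classical and quantum open systems. For a Fokker-Planck equation, a single inequality governs the decay of the relative entropy, the decay of the R\'enyi divergences, and hypercontractivity \cite{Gross}. The reason is the chain rule, which identifies the entropy production of a density with the Dirichlet energy of its square root. For open quantum systems this identity fails, and there are two different log-Sobolev inequalities \cite{OZ,KT}. This paper determines how far apart they can be.

We consider a Lindblad equation for $n\times n$ density matrices,
\begin{equation}\label{eq:lb}
\dot\rho_t=\lb^\dagger(\rho_t)=-i[H,\rho_t]+\sum_{j=1}^{J}\Big(V_j\rho_tV_j^*-\tfrac12\{V_j^*V_j,\rho_t\}\Big),
\end{equation}
with a full-rank stationary state $\sigma$. Write $\Gamma^z(A)=\sigma^{z/2}A\sigma^{z/2}$ for $z\in\mathbb C$. The sandwiched R\'enyi divergence \cite{ML,WWY} of order $\alpha>1$ is
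\[
D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\tr\Big[\big(\Gamma^{\frac{1-\alpha}{\alpha}}(\rho)\big)^\alpha\Big],
\]
and $D_1=D$ is the quantum relative entropy.

\begin{defn}
For full-rank $\rho$, let $\fI_\alpha(\rho)=-\frac{\mathrm d}{\mathrm dt}D_\alpha(e^{t\lb^\dagger}\rho\|\sigma)\big|_{t=0}$, and put $\fI=\fI_1$. The Dirichlet form is
\[
\cE(X)=-\re\tr\big[X^*\,\Gamma^{-1/2}\lb^\dagger\Gamma^{1/2}(X)\big].
\]
With infima over full-rank states $\rho\neq\sigma$, set
\[
K_\alpha=\inf_\rho\frac{\fI_\alpha(\rho)}{2D_\alpha(\rho\|\sigma)},\qquad K=K_1,\qquad
\kappa=\inf_\rho\frac{\cE(\rho^{1/2})}{D(\rho\|\sigma)} .
\]
\end{defn}

Thus $K_\alpha$ is the largest constant for which $D_\alpha(\rho_t\|\sigma)\le e^{-2K_\alpha t}D_\alpha(\rho_0\|\sigma)$ always holds \cite{MF,CLL}. The constant $K$ belongs to the \emph{modified log-Sobolev inequality} (MLSI). The constant $\kappa$, denoted $\kappa_2$ in \cite{CLL}, belongs to the \emph{$L_2$ log-Sobolev inequality} (LSI).

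Let us review what is known. The LSI implies the MLSI and hypercontractivity. This was first shown under regularity or detailed balance assumptions \cite{OZ,KT,BDR}, and recently for all Lindblad equations by Gao and Wang \cite{GW2} and Wang \cite{Wang}.

The converse is the direction needed in applications, since for many models it is $K$ that has been estimated. Cao, Lu and Lu \cite[Sec.~V]{CLL} studied it under GNS-detailed balance. They deduced from $K>0$ a comparison between R\'enyi divergences of different orders, but only for initial states with $D(\rho_0\|\sigma)<\lambda_{\min}(\sigma)^2/2$, and with a delay that grows with the condition number of $\sigma$. They noted that this falls short of hypercontractivity. For arbitrary initial states, the available general bound passes through the spectral gap. Under KMS-detailed balance it gives \cite{TPK,GW1}
\begin{equation}\label{eq:old}
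\kappa\ge K/\ell,\qquad \ell:=2+\log\frac1{\lambda_{\min}(\sigma)} .
\end{equation}
For $m$ qubits, $\ell$ is at least linear in $m$, so \eqref{eq:old} does not preserve rapid mixing. Better bounds on $\kappa$ have required separate arguments for each class of models, as in \cite{CDL}.

For reversible classical Markov chains, Salez, Tikhomirov and Youssef \cite{STY} proved that the two constants differ by a factor $O(\log(1/p))$, where $p$ is the smallest nonzero transition probability; see also \cite{TY,SY}. Their argument bounds the ratios of a density at neighbouring states. A quantum jump operator can connect all eigenvectors of $\rho$, with arbitrarily small amplitudes, and the literal quantum analog of their theorem is false (Proposition~\ref{prop:sharp}). We use the following parameter instead.

\begin{defn}
The \emph{total jump size} of \eqref{eq:lb} is
\[
\sN=\Big(\sum_{j=1}^J\|V_j\|_\sigma\Big)^2,\qquad
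\|V\|_\sigma:=\max\big\{\|\sigma^{1/2}V\sigma^{-1/2}\|,\ \|\sigma^{-1/2}V\sigma^{1/2}\|\big\},
\]
where $\|\cdot\|$ is the operator norm. Any representation \eqref{eq:lb} of the generator may be used.
\end{defn}

Throughout, $c$ and $C$ denote positive universal constants, which may change from line to line. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any Lindblad equation \eqref{eq:lb} with a full-rank stationary state and $K>0$. Let $\Lambda=\log(e+\sN/K)$. Then
\[
\frac{cK}{\Lambda}\le\kappa\le\frac4\pi K .
\]
\end{theorem}

The upper bound is due to Gao and Wang \cite[Theorem 5.1]{GW2}. The lower bound is new. It yields the comparison sought in \cite{CLL}, for all initial states and without detailed balance.

\begin{theorem}\label{thm:renyi}
Under the conditions of Theorem~\ref{thm:main}, the following hold for every initial state $\rho_0$.
\begin{enumerate}
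\item For $1<\alpha<\infty$ and $t\ge0$,
\[
D_\alpha(\rho_t\|\sigma)\le \exp\Big(-\frac{cKt}{\alpha\Lambda}\Big)D_\alpha(\rho_0\|\sigma).
\]
\item For $1<\alpha_0\le\alpha_1<\infty$,
\[
D_{\alpha_1}(\rho_t\|\sigma)\le D_{\alpha_0}(\rho_0\|\sigma)\qquad\text{whenever}\quad t\ge\frac{C\Lambda}{K}\log\frac{\alpha_1-1}{\alpha_0-1}.
\]
\item For $0<\delta<1$,
\[
(1-\delta)\sigma\le\rho_t\le(1+\delta)\sigma\qquad\text{whenever}\quad t\ge\frac{C\Lambda}{K}\log\frac\ell\delta .
\]
\end{enumerate}
\end{theorem}

Next we allow entanglement with a reference system. The \emph{complete} MLSI constant $K_{\rm c}$ is the largest constant such that
\[
D\big((e^{t\lb^\dagger}\otimes\id)\rho\,\|\,\sigma\otimes\rho_B\big)\le e^{-2K_{\rm c}t}D(\rho\,\|\,\sigma\otimes\rho_B)
\]
for all $t\ge0$, all finite dimensional systems $B$ and all bipartite states $\rho$. With $\Pi(X)=\tr(X)\sigma$, define the mixing time in the completely positive order,
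\[
t_{\rm cb}(\delta)=\inf\{t:\ (1-\delta)\Pi\le_{\rm cp}e^{t\lb^\dagger}\le_{\rm cp}(1+\delta)\Pi\}.
\]
Gao, Junge, LaRacuente and Li \cite{GJLL} proved that $K_{\rm c}\ge1/(2t_{\rm cb}(0.1))$ under GNS-detailed balance. We prove a converse.

\begin{theorem}\label{thm:cb}
For any Lindblad equation \eqref{eq:lb} with a full-rank stationary state and $K_{\rm c}>0$,
\[
t_{\rm cb}(\delta)\le\frac{C}{K_{\rm c}}\log\Big(e+\frac{\sN}{K_{\rm c}}\Big)\log\frac\ell\delta,\qquad 0<\delta<1 .
\]
Hence, for a primitive Lindblad equation with GNS-detailed balance and $t_{\rm cb}=t_{\rm cb}(0.1)$,
\[
\frac1{2t_{\rm cb}}\le K_{\rm c}\le\frac{C\log(e+\sN t_{\rm cb})\log\ell}{t_{\rm cb}} .
\]
\end{theorem}

The constant $K_{\rm c}$ is defined by a nonconvex optimization over reference systems of unbounded size. It is thus determined, up to two logarithmic factors, by the eigenvalues of weighted Choi matrices.

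The factor $\Lambda$ cannot be improved, even in the most symmetric setting.

\begin{prop}\label{prop:sharp}
For every $d=2^q$ with $q\ge1$, there is a trace-symmetric Lindblad equation in dimension $d^3$, with $H=0$ and six unitary jump operators, such that
\[
K>0,\qquad \Lambda\le C\log d,\qquad \max\{\kappa,K_2\}\le\frac{4K}{\log d}.
\]
\end{prop}

For a classical reversible chain generated by six permutations at unit rate, $K/\kappa$ is bounded by a universal constant \cite{STY}. In the quantum setting the term $1/K$ inside the logarithm is unavoidable.

\begin{remark}\label{rem:examples}
The parameter $\sN$ is easy to estimate.
\begin{enumerate}
\item If $\sigma$ is maximally mixed, then $\sN=(\sum_j\|V_j\|)^2$.
\item If $\sigma V_j\sigma^{-1}=e^{-\nu_j}V_j$, as in the normal form under GNS-detailed balance, then $\|V_j\|_\sigma=e^{|\nu_j|/2}\|V_j\|$. For the usual Davies generator of a commuting Hamiltonian on $m$ qubits, with bounded local interactions and at fixed temperature, this gives $\sN=O(m^2)$.
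\item Let $\sigma\propto e^{-\beta H_0}$, with $H_0$ arbitrary. The Gibbs samplers of \cite{DLL} with Gaussian weight have jump operators $V_j=\sum_\nu e^{-\beta^2\nu^2/8-\beta\nu/4}A_j(\nu)$, where $A_j(\nu)$ are the Bohr frequency components of the couplings $A_j$. Conjugation by $\sigma^{\pm1/2}$ turns the weight into a shifted Gaussian of height at most $e^{9/8}$. Writing that Gaussian as a Fourier integral gives $\|V_j\|_\sigma\le e^{9/8}\|A_j\|$, at every temperature.
\end{enumerate}
Whenever $\sN$, $1/K$ and $\ell$ are polynomial in $m$, we have $\Lambda=O(\log m)$. A size-independent MLSI, such as the one for the two-dimensional toric code \cite{CSS}, then gives mixing in relative error in time $O(\log^2m)$.
\end{remark}

{\bf Strategy and earlier ideas.} Regularizing a state before applying the MLSI is the idea of \cite{TY,STY}. The Poisson representation of the entropy production comes from \cite{GW2,Wang}. Removing a defect from an LSI goes back to Rothaus \cite{Rothaus}, and to \cite{OZ} in the quantum case. The proof of Theorem~\ref{thm:main} adds two steps.
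\begin{enumerate}
\item We average the entropy production along the modular flow of $\sigma$. The average is controlled by the $H^{1/2}$ seminorm of a curve in Hilbert space, while the Dirichlet form controls the $L^2$ norm of the same curve (Lemma~\ref{lem:reverse}).
\item A small perturbation of the state makes this curve moderately bounded on a complex strip (Lemma~\ref{lem:reg}). The two norms then differ by only a logarithm.
\end{enumerate}

Sec.~\ref{sec:prelim} collects preliminaries, and Sec.~\ref{sec:main} proves Theorem~\ref{thm:main}. Sec.~\ref{sec:decay} proves Theorems~\ref{thm:renyi} and~\ref{thm:cb}, and gives a comparison principle for $K$ and a result for channels. Sec.~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}. Open questions are listed in Sec.~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are known or close to known results. We prove them in the form needed below.

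{\bf Notations.} The set of density matrices is $\dset$, and $\dplus$ is the set of invertible ones. We write $\langle A,B\rangle=\tr(A^*B)$, and $\|\cdot\|_p$ for the Schatten norm. For a tuple $v=(v_j)_j$ of matrices, $\|v\|_2^2=\sum_j\|v_j\|_2^2$. A dagger denotes the Hilbert-Schmidt adjoint of a super-operator, so $\lb$ is the generator in the Heisenberg picture. We put $\Delta^z(X)=\sigma^zX\sigma^{-z}$ and $V_j(\zeta)=\sigma^{-i\zeta}V_j\sigma^{i\zeta}$, and we assume that all $V_j$ are nonzero. By the three lines theorem,
\begin{equation}\label{eq:three}
\|V_j(\zeta)\|\le\|V_j\|_\sigma\qquad\text{for }|\im\zeta|\le\tfrac12 .
\end{equation}

\subsection{Dirichlet form and modular flow}

Expanding \eqref{eq:lb} gives
\begin{equation}\label{eq:cdc}
\lb(A^*A)-A^*\lb(A)-\lb(A^*)A=\sum_j[A,V_j]^*[A,V_j].
\end{equation}
The \emph{time reversal} $\widetilde\lb^\dagger=\Gamma\lb\Gamma^{-1}$ generates completely positive trace-preserving maps that fix $\sigma$, so it is again of the form \eqref{eq:lb}. Let $T=-\Gamma^{1/2}\lb\Gamma^{-1/2}$. Then $\cE(X)=\re\langle X,TX\rangle$. Time reversal replaces $T$ by $T^\dagger$, so it changes neither $\cE$ nor $\kappa$.

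\begin{lemma}\label{lem:form}
For every matrix $X$ and every $b\in\mathbb R$:
\begin{enumerate}
\item $0\le\cE(X)\le2\sN\|X\|_2^2$;
\item $\cE(\Delta^{ib}X)\le e^{2\pi|b|}\cE(X)$;
\item if $X$ is Hermitian, with positive and negative parts $X_\pm$, then $\cE(X+b\sigma^{1/2})=\cE(X)$ and
\[
\cE(|X|)\le\cE(X_+)+\cE(X_-)\le\cE(X).
\]
\end{enumerate}
\end{lemma}

For results related to part (2), see \cite{RFA,Wirth,VW}.

\begin{proof}
The function $\phi(z)=\re\langle X,\Delta^zT\Delta^{-z}X\rangle$ is bounded and harmonic on the strip $|\re z|\le\frac14$, and $\phi(ib)=\cE(\Delta^{-ib}X)$. Fix $t\in\mathbb R$ and write $Y=\Delta^{-it}X=A\sigma^{1/2}$. Using \eqref{eq:cdc} and $\tr[\sigma\lb(A^*A)]=0$, we get
\[
\phi(-\tfrac14+it)=-\re\tr[\sigma A^*\lb(A)]=\frac12\sum_j\big\|Y\sigma^{-1/2}V_j\sigma^{1/2}-V_jY\big\|_2^2 .
\]
Writing $Y=\sigma^{1/2}A$ instead shows that $\phi(\frac14+it)$ is the same sum with $Y^*$ in place of $Y$. By \eqref{eq:three}, both boundary values lie in $[0,2\sN\|X\|_2^2]$. The Poisson formula for the strip reads
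\[
\phi(ib)=\int_{\mathbb R}\frac{\phi(-\frac14+it)+\phi(\frac14+it)}{\cosh2\pi(t-b)}\ud t .
\]
Part (1) follows because $\int\mathrm dt/\cosh2\pi t=\frac12$. Part (2) follows because $\cosh2\pi t\le e^{2\pi|b|}\cosh2\pi(t-b)$.

For part (3), note that $T\sigma^{1/2}=T^\dagger\sigma^{1/2}=0$. The maps $e^{-tT}$ preserve positivity, so $\langle X_\pm,e^{-tT}X_\mp\rangle$ is nonnegative for $t\ge0$ and vanishes at $t=0$. Hence $\langle X_\pm,TX_\mp\rangle\le0$. Now expand $\cE(X_+\pm X_-)$.
\end{proof}

\subsection{Poisson representation of the entropy production}

For $\omega\in\dplus$, define
\[
F_\omega(z)=-\tr\big[\Gamma^{-z}(\omega^z)\,\lb^\dagger\Gamma^z(\omega^{1-z})\big],\qquad
v_\omega(\zeta)=\big(\omega^{i\zeta}\,V_j(\zeta)\,\omega^{1/2-i\zeta}\big)_{j=1}^J .
\]
Both functions are entire. The first is real on the real axis and bounded on the strip $0\le\re z\le1$. Since $\lb^\dagger$ has traceless range,
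\[
F_\omega(0)=0,\qquad F_\omega'(0)=\fI(\omega),\qquad F_\omega(\tfrac12)=\cE(\omega^{1/2}).
\]

\begin{lemma}[cf.\ \cite{GW2,Wang}]\label{lem:poisson}
The functions $U_k(t)=\re F_\omega(k+it)$, $k=0,1$, are nonnegative, and
\begin{align}
U_0(t)&=\tfrac12\|v_\omega(t/2)-v_\omega(-t/2)\|_2^2,\label{eq:U0}\\
\cE(\omega^{1/2})&=\frac12\int_{\mathbb R}\frac{U_0(t)+U_1(t)}{\cosh\pi t}\ud t,\label{eq:Erep}\\
\fI(\omega)&=\frac\pi2\int_{\mathbb R}\Big(\frac{U_0(t)}{\cosh\pi t-1}+\frac{U_1(t)}{\cosh\pi t+1}\Big)\ud t.\label{eq:Irep}
\end{align}
Moreover,
\begin{equation}\label{eq:SV}
F_\omega(x)\ge\frac\pi2\,x(1-x)\,\cE(\omega^{1/2}),\qquad 0<x<1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=t/2$, $u=\sigma^{-ia}\omega^{2ia}\sigma^{-ia}$ and $\omega'=\sigma^{ia}\omega\sigma^{-ia}$. Then $u$ is unitary, $\Gamma^{-it}(\omega^{it})=u$ and $\Gamma^{it}(\omega^{1-it})=\omega'u^*$. So $F_\omega(it)=-\tr[\omega'u^*\lb(u)]$, and \eqref{eq:cdc} with $A=u$ gives
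\[
U_0(t)=\frac12\sum_j\big\|(uV_j-V_ju)\,\omega'^{1/2}\big\|_2^2 .
\]
Multiply inside the norm by $\omega^{-ia}\sigma^{ia}$ on the left and by $\sigma^{ia}\omega^{-ia}$ on the right. The two terms become the $j$-th components of $v_\omega(a)$ and $v_\omega(-a)$, which proves \eqref{eq:U0}. By cyclicity of the trace, $F_\omega(1-z)$ is the function $F_\omega(z)$ of the time reversal. Hence $U_1\ge0$ as well.

For $0<x<1$, the Poisson formula gives
\[
F_\omega(x)=\frac{\sin\pi x}2\int_{\mathbb R}\Big(\frac{U_0(t)}{\cosh\pi t-\cos\pi x}+\frac{U_1(t)}{\cosh\pi t+\cos\pi x}\Big)\ud t .
\]
Setting $x=\frac12$ gives \eqref{eq:Erep}. Dividing by $x$ and letting $x\downarrow0$ gives \eqref{eq:Irep}, by monotone convergence for the first term and dominated convergence for the second. Both denominators are at most $2\cosh\pi t$, and $\sin\pi x\ge\pi x(1-x)$. This gives \eqref{eq:SV}.
\end{proof}

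\section{From the modified to the $L_2$ log-Sobolev inequality}\label{sec:main}

We state three lemmas, deduce Theorem~\ref{thm:main}, and then prove the lemmas.

\subsection{Proof of Theorem~\ref{thm:main}}

Call $\omega\in\dplus$ \emph{$M$-regular} if
\[
\|v_\omega(\zeta)\|_2^2\le Me^{2|\re\zeta|}\qquad\text{for }|\im\zeta|\le\tfrac14 .
\]
The first lemma says that every state is close to a regular one.

\begin{lemma}[Regularization]\label{lem:reg}
For every $\rho\in\dplus$ and $\eps\in(0,1)$, there is $\tau\in\dset$ such that $\omega=(1-\eps)\rho+\eps\tau$ is $(9\sN/\eps)$-regular.
\end{lemma}

The second lemma takes the place of the chain rule.

\begin{lemma}[Reverse Stroock-Varopoulos inequality]\label{lem:reverse}
If $\omega$ is $M$-regular, then for every $r\ge1$,
\[
\int_{-1/2}^{1/2}\fI(\Delta^{ib}\omega)\ud b\le C\big(r\,\cE(\omega^{1/2})+Me^{-r/2}\big).
\]
\end{lemma}

The third lemma removes a small defect. It does not require a spectral gap as input.

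\begin{lemma}[Tightening]\label{lem:tight}
Let $A>0$. If $D(\rho\|\sigma)\le A\,\cE(\rho^{1/2})+\frac14$ for all $\rho\in\dset$, then $\kappa\ge1/(20A)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing \eqref{eq:SV} by $x$ and letting $x\downarrow0$ gives $\fI(\omega)\ge\frac\pi2\cE(\omega^{1/2})$. This is the upper bound.

For the lower bound, fix $\rho\in\dplus$ and $r\ge40$. Put $\eps=e^{-r/4}$ and take $\omega$ from Lemma~\ref{lem:reg}. The Powers-St\o rmer inequality \cite{PS} gives $\|\omega^{1/2}-\rho^{1/2}\|_2^2\le\|\omega-\rho\|_1\le2\eps$. By Lemma~\ref{lem:form}(1), $\cE$ is a nonnegative quadratic form and
\[
\cE(\omega^{1/2})\le2\cE(\rho^{1/2})+2\cE(\omega^{1/2}-\rho^{1/2})\le2\cE(\rho^{1/2})+8\sN\eps .
\]

The states $\Delta^{ib}\omega$ all have the same relative entropy with respect to $\sigma$. Apply the MLSI to each of them and average over $|b|\le\frac12$. Lemma~\ref{lem:reverse} applies with $M=9\sN/\eps$, and $Me^{-r/2}=9\sN\eps$. So there is a universal constant $C_1$ with
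\[
2K\,D(\omega\|\sigma)\le C_1r\big(\cE(\rho^{1/2})+\sN e^{-r/4}\big).
\]
Choose $r=C_2\Lambda$, with $C_2\ge40$ universal and so large that $C_1r\sN e^{-r/4}\le K/4$. This is possible because $\Lambda\ge1$ and $e^{-\Lambda}\le K/\sN$.

Let $h$ be the binary entropy. The von Neumann entropy of a mixture exceeds the average entropy by at most $h(\eps)$, so
\[
D(\omega\|\sigma)\ge(1-\eps)D(\rho\|\sigma)-h(\eps).
\]
Here $\eps\le e^{-10}$ and $h(\eps)\le10^{-3}$. Combining the last two displays,
\[
D(\rho\|\sigma)\le\frac{C_1C_2\Lambda}{K}\,\cE(\rho^{1/2})+\frac14 .
\]
This extends to all $\rho\in\dset$ by continuity, and Lemma~\ref{lem:tight} completes the proof.
\end{proof}

\subsection{Proof of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $\mu$ be the probability measure with area density $e^{-2|\re\zeta|}$ on the strip $|\im\zeta|\le\frac12$. Define
\[
\Phi_0(X)=\frac1{\sqrt\sN}\sum_j\frac1{\|V_j\|_\sigma}\int V_j(\zeta)XV_j(\zeta)^*\ud\mu(\zeta).
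\]
By \eqref{eq:three}, $\Phi_0$ does not increase the trace of positive matrices. So
\[
\Phi(X)=\Phi_0(X)+\big(\tr X-\tr\Phi_0(X)\big)\sigma
\]
maps states to states. Set
\[
\omega=(1-\eps)\sum_{k\ge0}\eps^k\Phi^k(\rho).
\]
Then $\omega=(1-\eps)\rho+\eps\Phi(\omega)$. Thus $\omega\in\dplus$ has the required form, and $\Phi_0(\omega)\le\omega/\eps$.

Fix $\zeta_0$ with $|\im\zeta_0|\le\frac14$, and put $A=V_j(\zeta_0)$. For each vector $\psi$, the function $\zeta\mapsto\|\omega^{1/2}V_j(\zeta)^*\psi\|^2$ is subharmonic. Average it over the disc of radius $\frac14$ about $\zeta_0$. This disc has area $\pi/16$, and on it the density of $\mu$ is at least $e^{-2|\re\zeta_0|-1/2}$. Since $16e^{1/2}/\pi<9$,
\[
A\omega A^*\le9e^{2|\re\zeta_0|}\int V_j(\zeta)\omega V_j(\zeta)^*\ud\mu(\zeta)\le B_j\,\omega,\qquad
B_j:=\frac{9e^{2|\re\zeta_0|}\sqrt\sN\,\|V_j\|_\sigma}{\eps}.
\]
Equivalently, $\|\omega^{-1/2}A\omega^{1/2}\|^2\le B_j$. By \eqref{eq:three} we also have $\|A\|^2\le B_j$.

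With $A$ fixed, consider $f(y)=\|\omega^{-y}A\omega^{1/2+y}\|_2^2$. In an eigenbasis of $\omega$ this is a sum of exponentials in $y$ with nonnegative coefficients, so $f$ is convex. Moreover,
\[
f(-\tfrac12)\le\|A\|^2\le B_j,\qquad f(\tfrac12)\le\|\omega^{-1/2}A\omega^{1/2}\|^2\le B_j .
\]
Hence $f(\im\zeta_0)\le B_j$. This number is the squared norm of the $j$-th component of $v_\omega(\zeta_0)$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
Write $v=v_\omega$, $E=\cE(\omega^{1/2})$ and $\omega_b=\Delta^{ib}\omega$.

{\bf Step (I): The modular translates of $\omega$ are described by one curve.} For real $a$ and $b$, the definition gives
\[
v_{\omega_b}(a)=\sigma^{ib}\omega^{-ib}\,v(a+b)\,\omega^{ib}\sigma^{-ib}.
\]
By \eqref{eq:U0}, the function $U_0$ of the state $\omega_b$ is therefore $\frac12u(b,t)$, where
\[
u(b,t)=\|v(b+t/2)-v(b-t/2)\|_2^2 .
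\]
Lemma~\ref{lem:form}(2) gives $\cE(\omega_b^{1/2})\le e^{2\pi|b|}E$. Together with \eqref{eq:Erep}, this yields
\begin{equation}\label{eq:u}
\int_{\mathbb R}\frac{u(b,t)}{\cosh\pi t}\ud t\le4e^{2\pi|b|}E .
\end{equation}
Compare the kernels in \eqref{eq:Irep} with the kernel in \eqref{eq:Erep}. They are comparable, except for the first kernel on $|t|\le1$, where we use $\cosh\pi t-1\ge\pi^2t^2/2$. So $\fI(\omega_b)\le C\cE(\omega_b^{1/2})+\int_{-1}^1u(b,t)t^{-2}\ud t$. Integrate over $|b|\le\frac12$ and substitute $a=b+t/2$, $a'=b-t/2$:
\begin{equation}\label{eq:half}
\int_{-1/2}^{1/2}\fI(\omega_b)\ud b\le CE+\iint_{[-1,1]^2}\frac{\|v(a)-v(a')\|_2^2}{(a-a')^2}\ud a\ud a' .
\end{equation}

{\bf Step (II): The Dirichlet form controls the $L^2$ norm of the curve.} Let
\[
Z=\int e^{-2a^2}\ud a,\qquad \bar v=\frac1Z\int e^{-2a^2}v(a)\ud a,\qquad g(\zeta)=e^{-\zeta^2}\big(v(\zeta)-\bar v\big).
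\]
Express the variance of $v$ as a double integral, and note that $2a^2+2a'^2=4b^2+t^2$. Then \eqref{eq:u} and $e^{-t^2}\le C/\cosh\pi t$ give
\begin{equation}\label{eq:L2}
\int_{\mathbb R}\|g(a)\|_2^2\ud a=\frac1{2Z}\iint_{\mathbb R^2}e^{-4b^2-t^2}u(b,t)\ud t\ud b\le CE .
\end{equation}

{\bf Step (III): Regularity controls the high frequencies.} By $M$-regularity, $\|\bar v\|_2^2\le CM$. Hence $g$ has Gaussian decay in the strip $|\im\zeta|\le\frac14$, and
\[
\int_{\mathbb R}\|g(a\pm i/4)\|_2^2\ud a\le CM .
\]
Let $\hat g$ be the unitary Fourier transform of $g|_{\mathbb R}$. Shifting the contour and applying Plancherel's theorem gives
\[
\int_{\mathbb R}e^{|\xi|/2}\|\hat g(\xi)\|_2^2\ud\xi\le CM .
\]
Since $|\xi|\le r+2e^{(|\xi|-r)/2}$, this bound and \eqref{eq:L2} imply
\begin{equation}\label{eq:H}
\iint_{\mathbb R^2}\frac{\|g(a)-g(a')\|_2^2}{(a-a')^2}\ud a\ud a'=2\pi\int_{\mathbb R}|\xi|\,\|\hat g(\xi)\|_2^2\ud\xi\le C\big(rE+Me^{-r/2}\big).
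\end{equation}
Finally, $v(a)=\bar v+e^{a^2}g(a)$. So for $a,a'\in[-1,1]$,
\[
\|v(a)-v(a')\|_2\le e\,\|g(a)-g(a')\|_2+2e\,|a-a'|\,\|g(a')\|_2 .
\]
Insert this into \eqref{eq:half}, and use \eqref{eq:L2} and \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
{\bf Step (I): A Poincar\'e inequality.} Let $Y\ge0$ be nonzero, and suppose that its support projection $P$ satisfies $\tr(\sigma P)\le\frac12$. Data processing under the measurement $\{P,\unit-P\}$ gives $D(Y^2/\|Y\|_2^2\,\|\,\sigma)\ge\log2$. The hypothesis then implies
\begin{equation}\label{eq:small}
\|Y\|_2^2\le\frac{A\,\cE(Y)}{\log2-1/4}\le\frac52A\,\cE(Y).
\end{equation}

Let $X$ be Hermitian, and let $P_\pm(a)$ be the support projections of $(X-a\sigma^{1/2})_\pm$. The functions $a\mapsto\tr(\sigma P_\pm(a))$ are lower semicontinuous, so the two sets $\{a:\tr(\sigma P_\pm(a))>\frac12\}$ are open. They are disjoint, and each contains a half-line. They therefore do not cover $\mathbb R$. For $a$ outside both sets, \eqref{eq:small} applies to both parts of $X-a\sigma^{1/2}$. By Lemma~\ref{lem:form}(3),
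\[
\min_a\|X-a\sigma^{1/2}\|_2^2\le\tfrac52A\,\cE(X).
\]
Now let $\rho\in\dplus$ with $\rho\ne\sigma$. Put $\eta=\rho^{1/2}-\sigma^{1/2}$ and $s=\tr(\rho^{1/2}\sigma^{1/2})\in[0,1]$. Taking $X=\rho^{1/2}$ gives
\begin{equation}\label{eq:poin}
\|\eta\|_2^2=2(1-s)\le2(1-s^2)\le5A\,\cE(\rho^{1/2}).
\end{equation}

{\bf Step (II): A Rothaus-type inequality.} With $\theta=\eta/\|\eta\|_2$, we claim that
\begin{equation}\label{eq:roth}
D(\rho\|\sigma)\le\|\eta\|_2^2\big(2+2\log2+D(\theta^2\|\sigma)\big).
\end{equation}
We use the scalar inequality
\[
x\log x-x+1\le(\sqrt x-1)^2\big(2+\log(1+x)\big),\qquad x>0 .
\]
For $y=\sqrt x\ge1$ it follows from $(y-1)(3y-1)\ge2(2y-1)\log y$. For $y=1/\sqrt x\ge1$ it follows from $y^2-4y+3+2\log y\ge0$. Both are checked by differentiation.

Let $(p_k,\varphi_k)$ and $(q_l,\chi_l)$ be the eigenvalues and eigenvectors of $\rho$ and $\sigma$. Then
\[
D(\rho\|\sigma)=\sum_{k,l}|\langle\varphi_k,\chi_l\rangle|^2\Big(p_k\log\frac{p_k}{q_l}-p_k+q_l\Big),\qquad
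\langle\varphi_k,\eta\chi_l\rangle=(\sqrt{p_k}-\sqrt{q_l})\langle\varphi_k,\chi_l\rangle .
\]
Write $L_B$ and $R_B$ for left and right multiplication by $B$. The scalar inequality gives
\[
D(\rho\|\sigma)\le\|\eta\|_2^2\Big(2+\big\langle\theta,\big(\log(L_\rho+R_\sigma)-\log R_\sigma\big)\theta\big\rangle\Big).
\]
Put $S=\sigma+\theta^2$. Since the logarithm is operator monotone, the inner product is at most
\[
\big\langle\theta,\log(1+L_\rho R_S^{-1})\,\theta\big\rangle+\tr\big[\theta^2(\log S-\log\sigma)\big].
\]
By Jensen's inequality, the first term is at most $\log(1+\tr[\rho\,\theta S^{-1}\theta])$. This is at most $\log2$, because $\theta^2\le S$ implies $\theta S^{-1}\theta\le\unit$. The second term equals $D(\theta^2\|\sigma)-D(\theta^2\|S/2)+\log2$, and $S/2$ is a state. This proves \eqref{eq:roth}.

{\bf Step (III): Conclusion.} Apply the hypothesis to the state $\theta^2$. By Lemma~\ref{lem:form}(3), $\|\eta\|_2^2\,\cE(|\theta|)\le\cE(\eta)=\cE(\rho^{1/2})$. So \eqref{eq:roth} and \eqref{eq:poin} give
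\[
D(\rho\|\sigma)\le\big(\tfrac94+2\log2\big)\|\eta\|_2^2+A\,\cE(\rho^{1/2})\le20A\,\cE(\rho^{1/2}).\qedhere
\]
\end{proof}

\section{Exponential decay of sandwiched R\'enyi divergences}\label{sec:decay}

\subsection{Proof of Theorem~\ref{thm:renyi}}

The passage from $\kappa$ to R\'enyi divergences is Gross's argument; compare \cite{MF,CLL,Wang}. Theorem~\ref{thm:renyi} follows by inserting $\kappa\ge cK/\Lambda$ into the next proposition.

\begin{prop}\label{prop:gross}
Suppose that $\kappa>0$, and let $\rho_0\in\dset$.
\begin{enumerate}
\item $K_\alpha\ge\pi\kappa/(4\alpha)$ for all $\alpha>1$.
\item If $\alpha_0>1$ and $\alpha_t=1+(\alpha_0-1)e^{\pi\kappa t/2}$, then $(1-1/\alpha_t)D_{\alpha_t}(\rho_t\|\sigma)$ is non-increasing in $t$.
\item If $0<\delta<1$ and $t\ge C\kappa^{-1}\log(\ell/\delta)$, then $(1-\delta)\sigma\le\rho_t\le(1+\delta)\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
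By continuity we may take $\rho_0\in\dplus$, and then $\rho_t\in\dplus$ for all $t$. For $\rho\in\dplus$ and $x=1-1/\alpha$, put
\[
G(x,\rho)=xD_\alpha(\rho\|\sigma)=\log\|\Gamma^{-x}\rho\|_\alpha,\qquad
\omega=\frac{(\Gamma^{-x}\rho)^\alpha}{\tr[(\Gamma^{-x}\rho)^\alpha]} .
\]
Direct differentiation gives $\partial_xG=D(\omega\|\sigma)$. Since $D_\alpha$ is non-decreasing in $\alpha$ \cite[Theorem 7]{ML}, it follows that
\begin{equation}\label{eq:dom}
D(\omega\|\sigma)\ge D_\alpha(\rho\|\sigma).
\end{equation}
Along the flow, the derivative of $G$ at fixed $x$ is $-x\fI_\alpha(\rho)$, and
\[
x\fI_\alpha(\rho)=-\frac{\tr\big[(\Gamma^{-x}\rho)^{\alpha-1}\,\Gamma^{-x}\lb^\dagger\rho\big]}{\tr[(\Gamma^{-x}\rho)^\alpha]}=F_\omega(x)\ge\frac\pi2\kappa\,x(1-x)D(\omega\|\sigma)
\]
by \eqref{eq:SV}. With \eqref{eq:dom}, this proves (1). In (2), $x_t=1-1/\alpha_t$ solves $\dot x=\frac\pi2\kappa x(1-x)$. Hence $\frac{\mathrm d}{\mathrm dt}G(x_t,\rho_t)\le0$.

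For (3), apply (2) with $\alpha_0=1+1/\ell$. Since $\rho_0\le\sigma/\lambda_{\min}(\sigma)$, we have $D_{\alpha_0}(\rho_0\|\sigma)\le\ell$. So $D_2(\rho_{t_1}\|\sigma)\le2$ at time $t_1=\frac2{\pi\kappa}\log\ell$. By (1), $D_2(\rho_t\|\sigma)\le\delta/2$ for $t\ge t_2:=t_1+\frac4{\pi\kappa}\log(4/\delta)$. For such $t$,
\[
\|\Gamma^{-1/2}(\rho_t-\sigma)\|_2^2=e^{D_2(\rho_t\|\sigma)}-1\le\delta .
\]
The time reversal has the same $\kappa$. So the same bound holds for $\tilde\tau_t=e^{t\widetilde\lb^\dagger}\tau$, for every $\tau\in\dset$. Therefore
\[
\big|\tr[\tau\,\Gamma^{-1}(\rho_{2t}-\sigma)]\big|=\big|\big\langle\Gamma^{-1/2}(\tilde\tau_t-\sigma),\Gamma^{-1/2}(\rho_t-\sigma)\big\rangle\big|\le\delta .
\]
As $\tau$ is arbitrary, $\|\Gamma^{-1}(\rho_{2t})-\unit\|\le\delta$ for all $t\ge t_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cb}}

Let a bar denote entrywise complex conjugation, and put $\overline\lb^\dagger(X)=\overline{\lb^\dagger(\overline X)}$. Consider the two-copy generator
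\[
\lb_2^\dagger=\lb^\dagger\otimes\id+\id\otimes\overline\lb^\dagger .
\]
It has stationary state $\sigma\otimes\bar\sigma$ and total jump size $4\sN$. Its entropy production is the sum of the entropy productions of the two summands. By the definition of $K_{\rm c}$, this sum is at least
\[
2K_{\rm c}\big(D(\rho\|\sigma\otimes\rho_B)+D(\rho\|\rho_A\otimes\bar\sigma)\big)\ge2K_{\rm c}\,D(\rho\|\sigma\otimes\bar\sigma).
\]
The last step holds because the difference of the two sides is $2K_{\rm c}$ times the mutual information of $\rho$. So $K(\lb_2)\ge K_{\rm c}$. Since $K/\log(e+\sN/K)$ is increasing in $K$, Theorem~\ref{thm:main} gives
\[
\kappa(\lb_2)\ge\frac{cK_{\rm c}}{\log(e+\sN/K_{\rm c})} .
\]

Let $\mathcal M^\dagger$ be obtained from $\lb_2^\dagger$ by reversing time in the second summand only. This does not change the Dirichlet form, so $\kappa(\mathcal M)=\kappa(\lb_2)$.

Identify matrices with bipartite vectors, so that $(A\otimes\bar B)X=AXB^*$. Let $\Psi$ be the pure state with vector $\sigma^{1/2}$. If $e^{t\lb^\dagger}$ has Kraus operators $W_k$, then $e^{t\widetilde\lb^\dagger}$ has Kraus operators $\widetilde W_k=\sigma^{1/2}W_k^*\sigma^{-1/2}$. We have $\sigma^{1/2}\widetilde W_k^*=W_k\sigma^{1/2}$, so the second factor of $e^{t\mathcal M^\dagger}$ acts on $\Psi$ exactly as $e^{t\lb^\dagger}\otimes\id$ does. Thus
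\[
e^{t\mathcal M^\dagger}(\Psi)=(e^{2t\lb^\dagger}\otimes\id)(\Psi),\qquad \sigma\otimes\bar\sigma=(\Pi\otimes\id)(\Psi).
\]
Apply Proposition~\ref{prop:gross}(3) to $\mathcal M$ with initial state $\Psi$. The parameter $\ell$ of $\sigma\otimes\bar\sigma$ is at most $2\ell$. Since $\Psi$ has full Schmidt rank, Choi's theorem turns the resulting matrix inequalities into
\[
(1-\delta)\Pi\le_{\rm cp}e^{2t\lb^\dagger}\le_{\rm cp}(1+\delta)\Pi .
\]
This proves the first assertion. The second follows from it and from $K_{\rm c}\ge1/(2t_{\rm cb})$ \cite{GJLL}. \qed

\subsection{Comparison of generators and decay in discrete time}

Under GNS-detailed balance one can compare entropy productions jump by jump. In general no such comparison is at hand, but it is enough to compare the quadratic forms.

\begin{coro}
Under the conditions of Theorem~\ref{thm:main}, let $\lb'$ be any Lindblad generator with stationary state $\sigma$. If its Dirichlet form satisfies $\cE'\ge b\,\cE$ with $b>0$, then $K(\lb')\ge cbK/\Lambda$.
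\end{coro}

\begin{proof}
We have $K(\lb')\ge\frac\pi4\kappa(\lb')\ge\frac\pi4b\kappa$.
\end{proof}

With $b=1$, this applies to the time reversal $\widetilde\lb$ and to the symmetrization $\frac12(\lb+\widetilde\lb)$. So breaking KMS-detailed balance at fixed Dirichlet form increases $K$ by a factor of at most $C\Lambda$.

\begin{coro}
Let $\Phi(X)=\sum_jW_jXW_j^*$ be a channel with $\Phi(\sigma)=\sigma$, and put $\mathsf M=\sum_j\max_\pm\|\sigma^{\pm1}W_j\sigma^{\mp1}\|$. Suppose that $D(\Phi\rho\|\sigma)\le(1-\delta)D(\rho\|\sigma)$ for all $\rho$, with $0<\delta\le1$. Then for all $\rho$,
\[
D_2(\Phi\rho\|\sigma)\le\Big(1-\frac{c\delta}{\log(e+\mathsf M/\delta)}\Big)D_2(\rho\|\sigma).
\]
\end{coro}

For a unital channel with maximally mixed $\sigma$, $\mathsf M$ is at most the number of Kraus operators.

\begin{proof}
Let $\widetilde\Phi=\Gamma\Phi^\dagger\Gamma^{-1}$ and $\lb^\dagger=\widetilde\Phi\Phi-\id$. The jump operators are $\sigma^{1/2}W_i^*\sigma^{-1/2}W_j$, so $\sN\le\mathsf M^4$. Convexity and data processing give
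\[
\fI(\rho)\ge D(\rho\|\sigma)-D(\widetilde\Phi\Phi\rho\|\sigma)\ge\delta D(\rho\|\sigma).
\]
By Theorem~\ref{thm:main}, $\kappa\ge c\delta/\log(e+\mathsf M/\delta)$. For $X=\Gamma^{-1/2}\rho$ we have $\|X\|_2^2=e^{D_2(\rho\|\sigma)}$, and \eqref{eq:dom} gives
\[
e^{D_2(\rho\|\sigma)}-e^{D_2(\Phi\rho\|\sigma)}=\cE(X)\ge\kappa\,e^{D_2(\rho\|\sigma)}D_2(\rho\|\sigma).
\]
Rearrange, take logarithms, and use $\log(1-y)\le-y$.
\end{proof}

\section{Optimality of the logarithmic factor}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $A=\mathbb C^{d^2}$ and $B=\mathbb C^d$, and let $\sigma$ be maximally mixed on $A\otimes B$. Let $X$ and $Z$ be the shift and clock unitaries on $A$. Let $P_1,\dots,P_{d^2}$ be the Hermitian Pauli strings on $B$, and put $W=\sum_a|a\rangle\langle a|\otimes P_a$. Then $W=W^*$ and $W^2=\unit$. We take the six jump operators $X^{\pm1}$, $Z^{\pm1}$ and $e^{\pm i\varphi W}$, so that $\sN=36$. The generator is
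\[
\lb^\dagger(\rho)=\lb_0^\dagger(\rho)+\theta\,(W\rho W-\rho),\qquad\theta=2\sin^2\varphi,
\]
where $\lb_0$ acts on $A$ alone. The generator $\lb_0$ is primitive and trace-symmetric, with spectral gap $\lambda=4\sin^2(\pi/d^2)\ge16/d^4$.

For a full-rank state $\rho$, put
\[
\rho'=\unit_A/d^2\otimes\rho_B,\qquad D_A=D(\rho\|\rho'),\qquad D_B=D(\rho_B\|\unit_B/d).
\]
Then $D(\rho\|\sigma)=D_A+D_B$. The entropy production is $\fI=\fI^{(0)}+\theta\fI^{(1)}$, where $\fI^{(0)}$ comes from $\lb_0$ and $\fI^{(1)}(\rho)=D(\rho\|W\rho W)$.

By \cite{GJLL}, a primitive trace-symmetric generator in dimension $k$ with gap $\lambda$ has $K_{\rm c}\ge\lambda/(2\log(10k^2))$. Hence
\[
\fI^{(0)}(\rho)\ge\gamma D_A,\qquad\gamma=\frac{16}{d^4\log(10d^4)} .
\]

Let $\tau=(W\rho W)_B$. Data processing gives $\fI^{(1)}(\rho)\ge D(\rho_B\|\tau)$. Since $(W\rho'W)_B=\unit_B/d$, we have $\|d\tau-\unit_B\|\le d\|\rho-\rho'\|_1$. Using $\log y\le y-1$ and Pinsker's inequality,
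\begin{align*}
D_B-D(\rho_B\|\tau)=\tr[\rho_B\log(d\tau)]&\le\tr\big[(\rho_B-\unit_B/d)(d\tau-\unit_B)\big]\\
&\le2d\sqrt{D_BD_A}\le\tfrac12D_B+2d^2D_A .
\end{align*}
So $D_B\le2\fI^{(1)}(\rho)+4d^2D_A$. Choose $\varphi$ so that $\theta=2\gamma/(1+4d^2)$. Then
\[
D(\rho\|\sigma)\le2\fI^{(1)}(\rho)+\frac{1+4d^2}{\gamma}\fI^{(0)}(\rho)=\frac2\theta\,\fI(\rho).
\]
Thus $K\ge\theta/4$, and $\Lambda\le\log(e+144/\theta)\le C\log d$.

Now take $\rho=\unit_A/d^2\otimes|\psi\rangle\langle\psi|$. Then $D(\rho\|\sigma)=D_2(\rho\|\sigma)=\log d$. The part $\lb_0$ annihilates $\rho$ and $\rho^{1/2}$, so
\[
\cE(\rho^{1/2})\le\theta,\qquad \fI_2(\rho)=-\frac{2\tr[\rho\,\lb^\dagger\rho]}{\tr\rho^2}\le2\theta .
\]
These quantities are continuous on $\dset$, so we may approximate $\rho$ by full-rank states. We obtain $\max\{\kappa,K_2\}\le\theta/\log d\le4K/\log d$.
\end{proof}

\section{Conclusion and discussions}\label{sec:outlook}

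We have shown that the two quantum log-Sobolev constants agree up to the factor $\log(e+\sN/K)$, and that this factor is optimal. For Lindblad equations of polynomial jump size, decay of the relative entropy thus controls the sandwiched R\'enyi divergences of higher order, with only logarithmic losses. The following questions are not settled here.

\begin{enumerate}
\item (\emph{Local generators.}) For $m$ qubits and a size-independent $K$, Theorem~\ref{thm:main} loses a factor $\log m$. The example in Sec.~\ref{sec:sharp} is not local. We do not know whether the loss can be removed for all local generators on graphs of bounded degree.

\item (\emph{Many jump operators.}) The Davies generator of a noncommuting Hamiltonian typically has exponentially many jump operators, and then $\Lambda$ can be as large as $\ell$. It would be useful to find a smaller parameter that reflects the structure of such generators.

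\item (\emph{Conserved quantities.}) The hypothesis $K>0$ forces primitivity. The theorem of \cite{GJLL} also covers non-primitive semigroups, for which the LSI itself fails in general. A version of Theorem~\ref{thm:cb} relative to the fixed-point algebra would complete the converse.
\end{enumerate}

\end{document}
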